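\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ve}{\varepsilon}

\title{The Maximal Graph Dirichlet Problem with $C^{1,\alpha}$ Boundary Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Dirichlet problem for maximal graphs of dimension $m$ and codimension $n$ is solvable in $C^{1,\alpha}$ up to the boundary, for all bounded $C^{1,\alpha}$ domains and all spacelike $C^{1,\alpha}$ data, if and only if $n=1$ or $\alpha\geq 1-1/m$. No convexity or smallness is assumed. In the remaining cases there are data on a ball, arbitrarily small in $C^1$, for which no solution is even $C^1$ up to the boundary. We also find the exact condition on the modulus of continuity under which solutions are uniformly spacelike.
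\end{abstract}

\section{Introduction}

A spacelike submanifold of a semi-Euclidean space is \emph{maximal} if its mean curvature vanishes. For the graph of a map $u:\Omega\subset\R^m\to\R^n$ this is a quasilinear elliptic system, which degenerates as the slope of $u$ approaches $1$. The \emph{Dirichlet problem} asks for a solution with given boundary values. For the Laplace equation, $C^{1,\alpha}$ domains and data give $C^{1,\alpha}$ solutions for every $\alpha\in(0,1)$. We will determine when this is true for maximal graphs.

In codimension $1$, Bartnik and Simon \cite{BS} solved the problem on any bounded domain, for data with a spacelike extension. Their solutions are smooth in the interior, but their boundary gradient estimate needs two derivatives of the domain and the data. For a $C^{1,\alpha}$ boundary theory of hypersurfaces in Euclidean space, see \cite{Bo}.

In higher codimension, Thorpe \cite{Th} proved existence on smooth convex domains for smooth data with small $C^2$ norm, and stressed that the $C^{1,\alpha}$ estimates for single equations need not extend to systems. Li \cite{Li} removed convexity and smallness. He obtained a unique smooth solution for smooth domains and smooth data satisfying the acausal condition $|\phi(x)-\phi(y)|\leq L|x-y|$ on $\partial\Omega$, with $L<1$. His barriers, which Lambert and Lotay \cite{LL} applied to mean curvature flow, again need two derivatives.

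We only require the acausal inequality for distances measured inside $\bar\Omega$, which is necessary for a uniformly spacelike solution. We prove in Theorem \ref{main} that such a solution exists, in every codimension, whenever the first derivatives of the domain and the data have a modulus of continuity $\omega$ with
\begin{equation}\label{osgood}
\int_0^1\frac{dr}{\omega(r)^{m/(m-1)}}=\infty .
\end{equation}
For $\omega=r^\alpha$ this means $\alpha\geq1-1/m$, and the solution is then in $C^{1,\alpha}(\bar\Omega)$. Within the class of moduli described in section \ref{prelim}, condition (\ref{osgood}) is necessary on every domain, even for data of arbitrarily small slope (Theorem \ref{light}).

Below this exponent, the equation and the system behave differently. If $n=1$, the solution is in $C^{1,\alpha}(\bar\Omega)$ for every $\alpha\in(0,1)$, although it may be lightlike at the boundary (Theorem \ref{scalar}). If $n\geq2$ and $\alpha<1-1/m$, there need not be any solution in $C^1(\bar\Omega)$ (Theorem \ref{notC1}). Together these results give the classification stated in the abstract.

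\section{Preliminaries}\label{prelim}

Let $m\geq2$ and $n\geq1$, and write $q=m-1$ throughout. The space $\R^{m+n}_n$ is $\R^m\times\R^n$ with the metric $\langle\cdot,\cdot\rangle=|dx|^2-|du|^2$. The graph $M$ of $u$ has induced metric $g=I-Du^TDu$, and $|||Du|||$ denotes the operator norm. All domains $\Omega$ are bounded and at least $C^1$. A \emph{solution} with data $\phi$ is a map $u\in C^0(\bar\Omega;\R^n)\cap C^2(\Omega;\R^n)$ with
\[
g^{ij}(Du)\frac{\partial^2u}{\partial x^i\partial x^j}=0\ \text{ and }\ |||Du|||<1\ \text{ in }\Omega,\qquad u=\phi\ \text{ on }\partial\Omega .
\]
It is \emph{uniformly spacelike} if $\sup|||Du|||<1$. Solutions are smooth in $\Omega$. We write $\nabla$ and $\Delta_M$ for the gradient and Laplacian of $g$. Linear functions on $\R^{m+n}_n$ are harmonic on $M$, and the weak maximum principle holds because $\Delta_M|x|^2\geq2m$.

Let $d_\Omega(x,y)$ be the length of a shortest curve from $x$ to $y$ in $\bar\Omega$. Since $\Omega$ is $C^1$, we have $d_\Omega(x,y)/|x-y|\to1$ uniformly as $|x-y|\to0$, and $|u(x)-u(y)|\leq d_\Omega(x,y)\sup|||Du|||$. We call $\phi$ \emph{spacelike} if
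\[
L(\phi)=\sup\big\{|\phi(x)-\phi(y)|/d_\Omega(x,y)\ :\ x\neq y\in\partial\Omega\big\}<1 .
\]
This holds, for example, if $\sup_\Omega|||D\phi|||<1$.

A \emph{modulus} is a positive function $\omega$ on $(0,\infty)$ such that $\omega(r)/r$ is nonincreasing and $\omega(r)/r^\beta$ is nondecreasing for some $\beta\in(0,1)$. A function is $C^{1,\omega}$ if its gradient has modulus of continuity $C\omega$, and a domain is $C^{1,\omega}$ if its boundary is locally the graph of such a function. Thus $C^{1,\omega}\subset C^{1,\beta}$. The function $\Lambda(s)=\omega^{-1}(s)/s$ is nondecreasing, and $\Lambda(ks)\leq k^{1/\beta}\Lambda(s)$ for $k\geq1$. Writing $\omega^{-m/q}=\frac mq\int_\omega^\infty s^{-2-1/q}ds$ and changing the order of integration, we see that (\ref{osgood}) is equivalent to
\begin{equation}\label{osgood2}
\int_0^1\Lambda(s)s^{-1-1/q}\,ds=\infty .
\end{equation}

We need two applications of the maximum principle. The first uses the familiar idea of maximizing the timelike separation of two maximal submanifolds (compare \cite{LTW}).

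\begin{lemma}\label{unique}
If two solutions satisfy $|u-v|\leq\epsilon$ on $\partial\Omega$, then $|u-v|^2\leq\epsilon^2+2\epsilon\max d_\Omega$ in $\Omega$. In particular, solutions are unique.
\end{lemma}

\begin{proof}
For $\delta>0$, maximize $|u(x)-v(y)|^2-d_\Omega(x,y)^2+\delta|x|^2$ on $\bar\Omega\times\bar\Omega$. Suppose that a shortest curve between the maximizing points misses $\partial\Omega$. Then, near these points, the function is $-\langle X-Y,X-Y\rangle+\delta|x|^2$, where $X$ and $Y$ lie on the two graphs. Normal spaces are negative definite, so orthogonal projection between the two tangent planes does not decrease lengths. The planes therefore have orthonormal bases $e_i$, $e_i'$ with $\langle e_i,e_i'\rangle\geq1$. Both mean curvatures vanish, so the second derivatives along the pairs of geodesics with velocities $(e_i,e_i')$ add up to
\[
4\sum_i(\langle e_i,e_i'\rangle-1)+\delta\Delta_M|x|^2>0 .
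\]
This is impossible at a maximum. Hence the curve meets $\partial\Omega$, and $|u(x)-v(y)|\leq d_\Omega(x,y)+\epsilon$. Now let $\delta\to0$.
\end{proof}

The second is a pointwise form of Li's comparison with rotational hypersurfaces (section 3.1 of \cite{Li}), which extends that of \cite{BS}.

\begin{lemma}\label{cone}
Let $u$ be a solution, fix $(\xi,\eta)\in\R^m\times\R^n$, and put $\rho=|x-\xi|$ and $w=|u-\eta|$. Suppose that $\psi$ is $C^2$ and that $\rho-w-\psi(\rho)$ has a local minimum at a point of $\Omega$ where $0<\psi'<1$ and $0<(1-\psi')w\leq\rho$. Then $\psi''\leq2q\psi'/\rho$ there.
\end{lemma}

\begin{proof}
Put $\sigma=1-\psi'$, so that $dw=\sigma\,d\rho$ at the point. The unit vector $a=D\rho$ has $g(a,a)\leq1-\sigma^2$, and so $(1-\sigma^2)|\nabla\rho|^2\geq1$. Let $Z=w\Delta_Mw=|\nabla u|^2-|\nabla w|^2\geq0$. Since $|\nabla x|^2-|\nabla u|^2=m$,
\[
\rho\Delta_M\rho=m+Z-(1-\sigma^2)|\nabla\rho|^2\leq q+Z .
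\]
At the minimum, $\psi''|\nabla\rho|^2\leq\sigma(q+Z)/\rho-Z/w\leq q/\rho$. Hence $\psi''\leq q(1-\sigma^2)/\rho\leq2q\psi'/\rho$.
\end{proof}

\section{Gradient Estimate}

Let $u$ be a solution with $L(\phi)\leq L<1$. We aim to bound
\[
\cD(x,y)=|x-y|-|u(x)-u(y)|
\]
from below by a positive multiple of $|x-y|$ when $y\in\partial\Omega$ and $x$ is near $y$. Put $L_1=(1+L)/2$, and choose $R>0$ such that $Ld_\Omega(x,y)\leq L_1|x-y|$ for $|x-y|\leq R$. If $\Omega$ is convex, any $R$ will do. We begin with a weaker bound.

\begin{lemma}\label{base}
There is $c=c(\Omega,L)>0$ such that $\cD(x,y)\geq c|x-y|^{2m-1}$ whenever $x\in\bar\Omega$, $y\in\partial\Omega$ and $|x-y|\leq R$.
\end{lemma}

\begin{proof}
Let $\psi(t)=c(t^{2m-1}+t^{2m})$, with $c$ so small that $\psi'\leq1-L_1$ on $[0,\max d_\Omega]$. Suppose that $d_\Omega(x,y)-|u(x)-u(y)|-\psi(d_\Omega(x,y))$ has a negative minimum on $\bar\Omega\times\partial\Omega$, and join the minimizing points by a shortest curve. If the curve contained another boundary point $y_1$, replacing $y$ by $y_1$ would lower the value by at least $(L_1-L)d_\Omega(y,y_1)$. So it is a segment meeting $\partial\Omega$ only at $y$.

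If its direction $a$ were tangent to $\partial\Omega$, replacing $y$ by a boundary point $y+sa+o(s)$ would lower the value by at least $(L_1-L)s-o(s)$. So the segment is transversal, and $d_\Omega(\cdot,y)=|\cdot-y|$ near $x$. As $\psi''>2q\psi'/t$, this contradicts Lemma \ref{cone} with $(\xi,\eta)=(y,u(y))$.

Now take $x,y$ as in the statement, and let $y_1$ be the point of $[y,x]\cap\partial\Omega$ nearest to $x$. Then $\cD(x,y)\geq\psi(|x-y_1|)+(1-L_1)|y_1-y|\geq\psi(|x-y|)$.
\end{proof}

For the rest of this section, assume that $\omega$ satisfies (\ref{osgood}), that $\Omega$ is $C^{1,\omega}$, and that $\|\phi\|_{1,\omega}\leq K$. Positive constants $c,C$, and those implicit in $\asymp$, depend only on $\Omega,\omega,L,K$. For a small $\ve>0$, fix a positive solution $E$ on $(0,R]$ of
\begin{equation}\label{ode}
tE'=\frac{2qE}{(1+\delta)^\beta},\qquad \delta(t)=\frac{\ve\Lambda(\ve\sqrt{E(t)})}{t},\qquad E(R)=\ve .
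\end{equation}
It exists by Peano's theorem in the variables $\log t$ and $\log E$, and it is increasing.

\begin{lemma}\label{odelemma}
$E(0+)>0$.
\end{lemma}

\begin{proof}
Almost everywhere, $t\delta'/\delta\leq-1+(q/\beta)(1+\delta)^{-\beta}$. If $\delta$ is unbounded, the right hand side is below $-1/2$ at some $t_1$, and stays so for $t<t_1$. Then $\delta(t)\geq\delta(t_1)(t_1/t)^{1/2}$, and $E'/E$ is integrable at $0$.

If $\delta$ is bounded, then $(1+\delta)^\beta-1\geq2qc_1\delta$ for some $c_1>0$, and
\[
\big(tE^{-1/(2q)}\big)'=\frac{(1+\delta)^\beta-1}{2q}\,tE^{-1-1/(2q)}E'\geq c_1\ve\Lambda(\ve\sqrt E)E^{-1-1/(2q)}E' .
\]
Hence $\int_{E(0+)}^\ve\Lambda(\ve\sqrt E)E^{-1-1/(2q)}dE<\infty$, and (\ref{osgood2}) gives the result.
\end{proof}

Let $\mu(t)=\int_0^tE$. We claim that, if $\ve$ is small enough in terms of $\Omega,\omega,L,K$,
\begin{equation}\label{claim}
\cD(x,y)\geq\mu(|x-y|)\qquad(x\in\bar\Omega,\ y\in\partial\Omega,\ |x-y|\leq R).
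\end{equation}
As in the modulus of continuity method (see \cite{KNV}), we examine the worst pair of points. The contradiction will come from Lemma \ref{cone}, with the vertex placed at a suitable distance $\lambda$ outside the domain.

Suppose that $\cD(x,y)-\mu(|x-y|)$ has minimum $-\zeta<0$ on this set, attained at $(x_0,y_0)$. Translate so that $y_0=0$ and $u(0)=0$. Put
\[
t=|x_0|>0,\qquad I=[t/2,3t/2],\qquad E_0=E(t),\qquad\sigma=1-E_0 .
\]
Since $ct^{2m-1}\leq\cD(x_0,0)<\ve t$, we have $u(x_0)\neq0$, and $t\to0$ as $\ve\to0$.

\emph{The choice of $\lambda$.} Write (\ref{ode}) as $E'(\tau)=2qE(\tau)/(\tau+\ell(\tau))$, where $\ell(\tau)=\tau((1+\delta(\tau))^\beta-1)$. Each of $E$, $\delta$ and $\ell$ varies by a bounded factor on $I$. Set
\[
\lambda=2\max_I\ell,\qquad \Gamma=\frac{E_0\lambda t^2}{(t+\lambda)^2}\leq E_0t .
\]
Then $\lambda\leq Ct\delta(t)\leq C\ve$, and for $\tau\in I$,
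\begin{equation}\label{gain}
E'(\tau)-\frac{2qE(\tau)}{\tau+\lambda}\geq\frac{c\Gamma}{t^2},\qquad |E(\tau)-E_0|\leq\frac{CE_0t}{t+\lambda}.
\end{equation}
Let $r_1=\sqrt{\lambda\Gamma}$ and write $\delta=\delta(t)$. Since $\lambda/(t+\lambda)\asymp1-(1+\delta)^{-\beta}\leq\delta/(1+\delta)$, we have $r_1\leq C\omega^{-1}(\ve\sqrt{E_0})/(1+\delta)$. Therefore
\[
\omega(r_1)\leq C\ve\sqrt{E_0}\,(1+\delta)^{-\beta}\leq C\ve r_1/\lambda .
\]
Using $\omega(r)\leq(1+r/r_1)\omega(r_1)$, we obtain
\begin{equation}\label{small}
r\omega(r)\leq C\ve(\Gamma+r^2/\lambda)\qquad\text{for all }r>0 .
\end{equation}

\emph{An estimate on the boundary.} Put $a=x_0/t$ and $\theta=u(x_0)/|u(x_0)|$. Minimality in $y$ shows that $\sigma a\cdot y-\theta\cdot\phi(y)$ has zero tangential derivative at $0$. It is therefore bounded in absolute value by $C|y|\omega(|y|)$ on $\partial\Omega$. Also, the tangential part of $a$ has length at most $L/\sigma\leq L_1$. Define
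\[
\xi=-\lambda a,\qquad\eta=-\sigma\lambda\theta,\qquad h(x)=|x-\xi|-|u(x)-\eta| .
\]
Since $a$ is uniformly transversal, $ta\in\bar\Omega$, and $t,\lambda$ are small, we have $\xi\notin\bar\Omega$. For $y\in\partial\Omega$ with $|y|\leq R$, inequality (\ref{small}) gives
\begin{align*}
\sigma^2|y-\xi|^2-|\phi(y)-\eta|^2&=\sigma^2|y|^2-|\phi(y)|^2+2\sigma\lambda(\sigma a\cdot y-\theta\cdot\phi(y))\\
&\geq c|y|^2-C\ve\lambda\Gamma .
\end{align*}
The sum $\sigma|y-\xi|+|\phi(y)-\eta|$ is at most $2(\lambda+|y|)$, and at least $\sigma\big|\lambda-|y|\big|+\sigma\lambda-L_1|y|\geq c\lambda$. Dividing by it,
\begin{equation}\label{bdry}
h(y)\geq E_0|y-\xi|+\frac{c|y|^2}{\lambda+|y|}-C\ve\Gamma .
\end{equation}

\emph{An estimate on an annulus.} Let $\rho=|x-\xi|$, $\tau=\rho-\lambda$ and $A=\{x\in\bar\Omega:\tau\in I\}$. For $x\in A$ choose $y\in[\xi,x]\cap\partial\Omega$, taking $y=x$ if $x\in\partial\Omega$. Both $|y|$ and $|x-y|$ are less than $R$. Write $|y-\xi|=\lambda+z$, so that $|z|\leq|y|$ and $|x-y|=\tau-z$. By the triangle inequality and the convexity of $\mu$,
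\[
h(x)\geq\cD(x,y)+h(y),\qquad \cD(x,y)\geq\mu(\tau)-E(\tau)z-\zeta .
\]
Combining these with (\ref{bdry}) leaves an error of at most $|E(\tau)-E_0||y|$. For $|y|\geq\lambda$ this is absorbed by the quadratic term in (\ref{bdry}). For $|y|\leq\lambda$, Young's inequality and (\ref{gain}) absorb it at the cost $C\lambda|E(\tau)-E_0|^2\leq C\ve\Gamma$. With $h_0=E_0\lambda-\zeta$, we conclude that
\begin{equation}\label{annulus}
h(x)\geq\mu(\tau)+h_0+\frac{c|y|^2}{\lambda+|y|}-C\ve\Gamma\ \text{ on }A,\qquad h(x_0)=\mu(t)+h_0 .
\end{equation}

\emph{The contradiction.} Let $\psi(\rho)=\mu(\tau)-\sqrt\ve\,\Gamma(\tau-t)^2/t^2$. By (\ref{annulus}), $h-\psi$ equals $h_0$ at $x_0$ and exceeds $h_0$ where $|\tau-t|=t/2$. It also exceeds $h_0$ on $A\cap\partial\Omega$, because there $|y|\geq t/2$ and so $|y|^2/(\lambda+|y|)\geq c\Gamma$. Hence it has an interior minimum on $A$.

At that point $\psi'\asymp E_0$ and $h\leq\psi+h_0\leq\ve\rho$. Also $h\geq-C\ve\Gamma\geq-C\ve E_0\rho$, by (\ref{bdry}) and $\cD\geq0$. So $w=\rho-h$ satisfies $0<(1-\psi')w\leq\rho$. But (\ref{gain}) gives
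\[
\psi''-2q\psi'/\rho\geq(c-C\sqrt\ve)\Gamma/t^2>0,
\]
contradicting Lemma \ref{cone}. This proves (\ref{claim}).

If $u\in C^1(\bar\Omega)$, then (\ref{claim}) gives $|||Du|||\leq1-E(0+)$ on $\partial\Omega$. We pass to the interior as in \cite{Li}. The Gauss equation shows that $M$ has nonnegative Ricci curvature. By Bochner's formula, $g^{-1}(e,e)=|\nabla(e\cdot x)|^2$ is then subharmonic for each $e\in\R^m$. So the largest eigenvalue $(1-|||Du|||^2)^{-1}$ of $g^{-1}$ attains its maximum on $\partial\Omega$. With Lemma \ref{odelemma}, we have proved the following.

\begin{proposition}\label{gradient}
Let $\omega$ satisfy (\ref{osgood}) and let $\Omega$ be $C^{1,\omega}$. For $L<1$ and $K>0$ there is $\kappa=\kappa(\Omega,\omega,L,K)\in(0,1)$ such that every solution $u\in C^1(\bar\Omega;\R^n)$ with $L(\phi)\leq L$ and $\|\phi\|_{1,\omega}\leq K$ satisfies $\sup|||Du|||^2<1-\kappa$.
\end{proposition}

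\section{An Existence Theorem in $\R^{m+n}_n$}

We use two results on uniformly elliptic equations $a^{ij}v_{ij}=0$, with $v=\phi$ on $\partial\Omega$, where $\Omega$ and $\phi$ are $C^{1,\beta}$.
\begin{itemize}
\item Lian and Zhang \cite{LZ} prove that at each $y\in\partial\Omega$ there is an affine function $l_y$ with $|Dl_y|\leq C\|\phi\|_{1,\beta}$ and $|v-l_y|\leq C\|\phi\|_{1,\beta}|x-y|^{1+\gamma}$. Here $\gamma\in(0,\beta)$ and $C$ depend only on $\Omega$, $\beta$ and the ellipticity constants.
\item Gilbarg and H\"ormander \cite{GH} prove that, if the $a^{ij}$ are H\"older continuous on $\bar\Omega$, there is a unique solution in $C^2(\Omega)\cap C^0(\bar\Omega)$, and $\|v\|_{1,\beta}\leq C\|\phi\|_{1,\beta}$. Now $C$ also depends on the H\"older exponent and norm of the $a^{ij}$.
\end{itemize}
The next lemma follows the plan of section 4 of \cite{Li}.

\begin{lemma}\label{holder}
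Let $\Omega$ and $\phi$ be $C^{1,\beta}$. Every solution with $|||Du|||^2\leq1-\kappa$ satisfies $\|u\|_{1,\gamma}\leq C\|\phi\|_{1,\beta}$, where $\gamma\in(0,\beta)$ and $C$ depend only on $\Omega,n,\beta,\kappa$.
\end{lemma}

\begin{proof}
Let $r=\mathrm{dist}(x,\partial\Omega)$. We first show that $|D^2u|\leq C/r$. If this fails, rescale about maximum points of $|D^2u|\,\mathrm{dist}(\cdot,\partial B)$ on balls $B\Subset\Omega$. This gives solutions on larger and larger balls with $|D^2u|\leq2$ and $|D^2u(0)|=1$. By the Schauder estimates they subconverge in $C^2_{\rm loc}$ to an entire, uniformly spacelike maximal graph which is not a plane. But complete maximal $m$-dimensional submanifolds of $\R^{m+n}_n$ are planes \cite{Is}.

We may therefore apply the interior Schauder estimate to $u-l_y$ on $B_{r/2}(x)$ with a uniform constant, where $y$ is a boundary point nearest to $x$. It gives $|Du|+r^{1-\gamma}|D^2u|\leq C\|\phi\|_{1,\beta}$. On a Lipschitz domain this implies the lemma.
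\end{proof}

\begin{theorem}\label{main}
Let $\omega$ be a modulus satisfying (\ref{osgood}), let $\Omega\subset\R^m$ be a bounded $C^{1,\omega}$ domain, and let $\phi\in C^{1,\omega}(\bar\Omega;\R^n)$. The Dirichlet problem has a uniformly spacelike solution if and only if $\phi$ is spacelike. The solution is unique, lies in $C^{1,\beta}(\bar\Omega;\R^n)$, and is smooth on $\bar\Omega$ if $\Omega$ and $\phi$ are smooth. In particular, for $1-1/m\leq\alpha<1$, a $C^{1,\alpha}$ domain and spacelike $C^{1,\alpha}$ data give a solution in $C^{1,\alpha}(\bar\Omega;\R^n)$.
\end{theorem}

\begin{proof}
Necessity and uniqueness were shown in section \ref{prelim}. For existence we use the truncation from Lemma 1 of \cite{Th}. Take $\kappa$ from Proposition \ref{gradient} and $\gamma$ from Lemma \ref{holder}. For $w\in C^{1,\gamma}(\bar\Omega;\R^n)$ put $\hat w=w\min\{1,\sqrt{1-\kappa}/\sup|||Dw|||\}$, and let $Tw$ solve $g^{ij}(D\hat w)v_{ij}=0$ with data $\phi$. By \cite{GH}, $T$ maps bounded sets to bounded subsets of $C^{1,\beta}$, so it is compact. It is continuous by the interior Schauder estimates and uniqueness for the linear problem.

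If $w=\sigma Tw$ with $\sigma\in[0,1]$, then $\hat w$ is a solution with data $\sigma'\phi$ for some $\sigma'\in[0,1]$. Proposition \ref{gradient} forces $\hat w=w$, and Lemma \ref{holder} bounds $\|w\|_{1,\gamma}$. By Theorem 11.3 of \cite{GT}, $T$ has a fixed point, which is the required solution. Smoothness follows from Theorem 6.19 of \cite{GT}.
\end{proof}

\section{An Existence Theorem in $\R^{m+1}_1$}

For $n=1$ we can estimate the H\"older norm of $Du$ without uniform ellipticity. We need the following facts from \cite{BS} (Proposition 1.1, Lemma 1.2, and Theorems 3.2 and 4.1). On a bounded convex domain, $\int\sqrt{1-|Dv|^2}$ has a unique maximizer among $1$-Lipschitz functions with given $1$-Lipschitz boundary values. Solutions are maximizers, and the difference of two maximizers attains its extrema on the boundary. A \emph{light segment} of a maximizer, meaning a segment along which it has slope $1$, extends to the boundary at both ends. A maximizer without light segments is a solution.

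\begin{lemma}\label{liouville}
Let $v$ be $1$-Lipschitz on $\R^m$ or on a closed half-space, and suppose that in the interior it is a locally uniform limit of solutions. In the second case, suppose that the boundary of its graph is a spacelike affine $(m-1)$-plane. Then $v$ is affine.
\end{lemma}

\begin{proof}
In the first case, comparison shows that $v$ is a maximizer on every ball. In the second, apply a Lorentz isometry so that the half-space is $\{x^m\geq0\}$ and $v=0$ on its boundary, and extend $v$ to be odd in $x^m$. On a ball $B$ centred at $0$, the maximizer with data $v$ is odd, by uniqueness. Comparing it with the approximating solutions on $B\cap\{x^m>\epsilon\}$ and letting $\epsilon\to0$ shows that it equals $v$.

If $v$ has no light segment, it is an entire solution and so is affine \cite{CY}. Otherwise we may assume $v(sa)=s$ for a unit vector $a$ and all $s\in\R$. Letting $s\to\pm\infty$ in $|v(x)-s|\leq|x-sa|$ gives $v(x)=a\cdot x$.
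\end{proof}

\begin{theorem}\label{scalar}
Let $0<\alpha<1$, let $\Omega$ be a bounded $C^{1,\alpha}$ domain, and let $\phi\in C^{1,\alpha}(\bar\Omega;\R)$ be spacelike. Then the Dirichlet problem has a solution in $C^{1,\alpha}(\bar\Omega)$.
\end{theorem}

\begin{proof}
Approximate $\Omega$ and $\phi$ in $C^1$ by smooth $\Omega_k$ and $\phi_k$ with uniform $C^{1,\alpha}$ bounds. Then $L(\phi_k)\leq L<1$ for large $k$, and Theorem \ref{main} gives smooth solutions $u_k$. It suffices to bound $[Du_k]_\alpha$. Indeed, a limit is then a maximizer on each ball in $\Omega$, and it has no light segment because $L(\phi)<1$.

We use Simon's scaling method \cite{Si}, with a Lorentz boost added to the rescaling, and we suppress $k$. Put $p=Du$, $s=\sqrt{1-|p|^2}$ and $G=(p,s)\in S^m$. Let $d_\delta$ be the distance on $\bar\Omega$ of the metric $g_\delta=g+\delta^2|dx|^2$, and define
\[
N=\sup_{x\neq y}\ \frac{\delta}{d_\delta(x,y)^\alpha},\qquad\text{where }\delta=|G(x)-G(y)| .
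\]
This is finite, and $[Du]_\alpha\leq CN$. Suppose that $N\to\infty$; we pass to subsequences freely. Choose $x_0\neq x_1$ such that $\delta=|G(x_0)-G(x_1)|$ and $r=d_\delta(x_0,x_1)$ satisfy $\delta\geq Nr^\alpha/2$. Then $r^\alpha/\delta\to0$ and $r\to0$. For any $\sigma>0$ and any $x,y$, the number $\delta'=|G(x)-G(y)|$ satisfies
\begin{equation}\label{star}
\delta'\leq2\delta\max\{1,\delta'/\sigma\}^\alpha\,(d_\sigma(x,y)/r)^\alpha .
\end{equation}
Taking $\sigma=\delta$, we get $|G-G(x_0)|\leq C\delta$ along a $g_\delta$-shortest curve from $x_0$ to $x_1$. From now on let
\[
\sigma=\min\{1,\max\{s(x_0),\delta\}\},\qquad\epsilon=\delta/\sigma\leq2 .
\]
Along that curve $\sigma\leq s+C\delta$, and so $g_\sigma\leq Cg_\delta$ there, since $g\geq s^2|dx|^2$.

\emph{New coordinates.} Assume $x_0=0$, $u(0)=0$ and $p(0)=|p(0)|e_m$. With $\bar p=\sqrt{1-\sigma^2}\,e_m$, put
\[
\tilde x^i=\frac{x^i}r\ \ (i<m),\qquad\tilde x^m=\frac{x^m-|\bar p|u}{\sigma r},\qquad\tilde u=\frac{u-\bar p\cdot x}{\sigma r}.
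\]
This is a dilation composed with a boost, and the boost and its inverse have norm at most $2/\sigma$. Let $\tilde G=(\tilde p,\tilde s)$ be the analogue of $G$ in these coordinates. We claim that
\begin{equation}\label{compare}
g_\sigma\leq Cr^2|d\tilde x|^2,\qquad|\tilde G(x)-\tilde G(y)|\leq C|G(x)-G(y)|/\sigma,
\end{equation}
and that the reverse inequalities hold on $\{|G-G(0)|\leq A\sigma\}$, with constants depending on $A$.

For the second pair of inequalities, note that $|G(x)-G(y)|^2/(s(x)s(y))$ depends only on the inner product of the unit normals, so it is Lorentz invariant. It remains to use
\[
\tilde s=\frac{\sigma s}{1-\bar p\cdot p},\qquad 2(1-\bar p\cdot p)=|p-\bar p|^2+s^2+\sigma^2 .
\]
The first inequality in (\ref{compare}) follows from the bound on the boost. For its reverse, use $r^2|d\tilde x|^2=g+((p-\bar p)\cdot dx)^2/\sigma^2$. Any vector can be written as $v=gv+(p\cdot v)p$, with $|gv|^2\leq g(v,v)$. On the set in question, $|p-\bar p|\leq C\sigma$ and $|(p-\bar p)\cdot p|=|1-\bar p\cdot p-s^2|\leq C\sigma^2$. This proves the claim. In particular,
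\begin{equation}\label{nontrivial}
|\tilde x(x_1)|\leq C,\qquad|\tilde G(x_0)-\tilde G(x_1)|\geq c\epsilon .
\end{equation}

\emph{The new domain.} Restrict $u$ to $\bar\Omega\cap\bar B$, where $B$ is a ball about $0$ of small fixed radius. Splitting a segment at its first and last boundary points shows that $|u(x)-u(y)|<|x-y|$ for distinct points of this set. So this part of $M$ is the graph of a $1$-Lipschitz function $\tilde u$ over a set $\tilde\Omega$. On $\partial B$ we have $|\tilde x|\geq c\sigma/r\to\infty$. If the image of $\partial\Omega$ also goes to infinity, then $\tilde\Omega\to\R^m$.

Otherwise, let $y\in\partial\Omega$ have image nearest to the origin. By (\ref{star}) and (\ref{compare}), $|G(y)-G(0)|\leq C\sigma$. Parametrize $\partial M$ near $y$ by the points $rv$ of $T_y\partial\Omega$, and let $Y(v)$ be this parametrization in the new coordinates. Then $DY(0)$ is bounded, by the reverse of (\ref{compare}), and
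\[
\langle DY(0)v,DY(0)v\rangle\geq(1-L^2)|v|^2,\qquad|DY(v)-DY(0)|\leq\frac{C(r|v|)^\alpha}{\sigma}=o(\epsilon)|v|^\alpha .
\]
By Lorentz invariance, boundary points $y_1\in\bar B$ satisfy $|\tilde x(y_1)-\tilde x(y)|\geq c|y_1-y|/r$. So on bounded sets the boundary of the graph is $o(\epsilon)$-close in $C^1$ to a uniformly spacelike $(m-1)$-plane, and $\tilde\Omega$ converges in $C^1$ to a half-space.

\emph{The limit.} By (\ref{star}) and (\ref{compare}), $\tilde G/\epsilon$ has bounded $C^{0,\alpha}$ seminorm on bounded subsets of $\tilde\Omega$. If $\epsilon$ stays away from $0$, then $\tilde u$ converges locally in $C^1$. The limit is not affine, by (\ref{nontrivial}), which contradicts Lemma \ref{liouville}.

If $\epsilon\to0$, then $\sigma=s(0)$ and $D\tilde u(0)=0$. On each bounded set the maximum in (\ref{star}) eventually equals $1$. So $\tilde u/\epsilon$ converges locally in $C^1$ to a function $v$ with $[Dv]_\alpha<\infty$ globally. It is harmonic, since $\mathrm{div}(D\tilde u/\tilde s)=0$, and in the half-space case it is affine on the boundary. By reflection and Liouville's theorem $v$ is affine, which contradicts (\ref{nontrivial}).
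\end{proof}

\section{Failure of the Gradient Estimate}

Suppose now that (\ref{osgood}) fails, so that $\Lambda(0+)=0$. For a scalar function $u$ we use the null coordinates
\[
x'=(x^1,\dots,x^q),\qquad t=x^m+u,\qquad z=(u-x^m)/2,
\]
in which the metric is $|dx'|^2-2\,dz\,dt$. We will construct a lower barrier for $z$ as a Legendre transform in $x'$.

\begin{lemma}\label{barrier}
Given $p_1,\eta\in(0,1)$, there is a continuous function $f(p,t)$ on $\{p\in\R^q:|p|<p_1\}\times[0,\infty)$, of class $C^2$ for $t>0$, such that:
\begin{enumerate}
\item[(a)] $f\leq C(t^{2m-1}+|p|^2\Lambda(|p|))$ near $(0,0)$;
\item[(b)] $f\geq c|p|^2\Lambda(|p|)$, $f\geq t/2-\eta$, and $f\to\infty$ uniformly as $|p|\to p_1$;
\item[(c)] at each point with $t>0$ we have $f_t>0$, and there is $\tau>0$ with $t+\Delta_pf/q\leq\tau$ and $\tau f_{tt}<2qf_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $f$ by $\lambda f(p,t/\lambda)$ multiplies $\eta$ by $\lambda$ and preserves the other properties. So any finite $\eta$ will do. Let $P(s)=\int_0^s(s-r)\Lambda(r)\,dr\asymp s^2\Lambda(s)$ and
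\[
\Psi(p,t)=P(|p|)\big(2-\exp(-t|p|^{-1/q})\big).
\]
Then $\Psi$ is $C^2$ for $t>0$, with $|D_p^2\Psi|\leq C\Lambda(|p|)$ and $\Psi_{tt}\leq0\leq\Psi_t$. Also $\Psi_t\geq c|p|^{2-1/q}\Lambda(|p|)$ when $|p|\geq t^q$.

Take a smooth cutoff $\chi(p)\in[0,1]$, equal to $1$ for $|p|\leq p_1/4$ and to $0$ for $|p|\geq p_1/2$. Take a smooth $V(p)\geq0$ which vanishes for $|p|\leq p_1/2$ and tends to $\infty$ as $|p|\to p_1$. For an increasing function $E$ with values in $(0,1)$, put
\[
f=\chi\int_0^tE+(1-\chi)t+\Psi+V .
\]
Then $f_t\geq E+\Psi_t$ and $f_{tt}\leq\chi E'$. For $|p|\leq p_1/2$ we have $\Delta_pf/q\leq C_0(1+t)\Lambda(|p|)$, with $C_0$ independent of $E$. We choose
\[
T(t)=t+C_0(1+t)\Lambda(\min\{t^q,1\}),\qquad J=\ve\exp\int_1^t\frac{2q}T,\qquad E=\frac J{1+J}.
\]
Thus $TE'<2qE$, and $E\to1$ as $t\to\infty$. Since (\ref{osgood2}) fails,
\[
\int_0^1\Big(\frac1t-\frac1T\Big)dt\leq2C_0\int_0^1\frac{\Lambda(t^q)}{t^2}\,dt<\infty .
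\]
Hence $E\leq C\ve t^{2q}$ for $t\leq1$. Properties (a) and (b) follow.

If $|p|\geq p_1/2$, then $f_{tt}\leq0$ and (c) holds with any large $\tau$. If $|p|<p_1/2$ and $|p|\leq t^q$, take $\tau=T(t)$. If $t^q<|p|<p_1/2$, take $\tau=t+2C_0\Lambda(|p|)$. Then, for small $\ve$,
\[
\tau f_{tt}<2qE+C\ve t^{2q-1}\Lambda(|p|)\leq2q(E+\Psi_t).\qedhere
\]
\end{proof}

\begin{theorem}\label{light}
Let $\omega$ be a modulus for which (\ref{osgood}) fails, let $\Omega$ be any bounded $C^{1,\omega}$ domain, and let $0<L<1$. There is $\phi_0\in C^{1,\omega}(\bar\Omega;\R)$, with $|D\phi_0|\leq L$, whose solution has $|Du|=1$ at a boundary point. Consequently, in any codimension, the data $(\phi_0,0,\dots,0)$ have no uniformly spacelike solution.
\end{theorem}

\begin{proof}
Choose coordinates with $0\in\partial\Omega$ and $\Omega\subset\{x^m>0\}$. Then $x^m\leq K|x|\omega(|x|)$ on $\partial\Omega$ for some $K$. Fix $r_0\in(0,1)$ with $K\omega(r_0)\leq L/4$, and take $f$ from Lemma \ref{barrier} with $p_1=L/8$ and $\eta=Lr_0/4$. For a large $N$, put
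\[
k(r)=\min\{N\omega(r),L\},\qquad\phi_0(x)=\int_0^{|x|}k(r)\,dr .
\]
Since $k(r)/r$ is nonincreasing, $\phi_0$ is $C^{1,\omega}$ and $\phi_0\geq|x|k(|x|)/2$. Let $u\in C^1(\bar\Omega)$ be the solution given by Theorem \ref{scalar}. It is nonnegative, so $t>0$ in $\Omega$. We claim that
\begin{equation}\label{theta}
\Theta(x,p)=p\cdot x'-t|p|^2/2-f(p,t)-z\leq0\qquad(x\in\bar\Omega,\ |p|<p_1).
\end{equation}

First let $x\in\partial\Omega$. If $|x|\geq r_0$, then $z+f\geq\phi_0-\eta\geq L|x|/4\geq|p||x|$. If $|x|\leq r_0$, then $x^m\leq|x|k(|x|)/4$, so $z\geq|x|k(|x|)/8$. This suffices unless $|p|>k(|x|)/8$. In that case $N\omega(|x|)<8|p|$, and so $|p||x|\leq(8/N)|p|^2\Lambda(|p|)\leq f$.

If (\ref{theta}) fails, $\Theta$ therefore has a maximum with $x\in\Omega$. There $dz=p\cdot dx'-(|p|^2/2+f_t)\,dt$, so
\begin{equation}\label{metric}
g=|dx'-p\,dt|^2+2f_t\,dt^2 .
\end{equation}
Let $v_1,\dots,v_m$ be the orthonormal frame dual to the forms $dx^i-p_i\,dt$ and $\sqrt{2f_t}\,dt$. Since $x',t,z$ are harmonic, $\Delta_M\Theta=-f_{tt}/(2f_t)$. Also $v_i(\partial_{p_i}\Theta)=1$ for $i\leq q$. Summing the Hessian of $\Theta$ over the directions $(v_i,\tau^{-1}\partial_{p_i})$ for $i\leq q$, and $(v_m,0)$, gives
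\[
0\geq-\frac{f_{tt}}{2f_t}+\frac{2q}\tau-\frac{qt+\Delta_pf}{\tau^2}\geq-\frac{f_{tt}}{2f_t}+\frac q\tau>0 .
\]
This contradiction proves (\ref{theta}). Taking $p=0$ gives $u\geq x^m-C|x|^{2m-1}$ near $0$, so $Du(0)=e_m$. The last assertion follows from Lemma \ref{unique}.
\end{proof}

\section{A Non-Existence Theorem in Higher Codimension}

We now add a small second component to these data. Near the lightlike point, the solution will fail to follow the tangential derivative of that component.

Fix $\alpha<1-1/m$. Since $m(1+\alpha)<2q+1$ and $2+1/q<1+1/\alpha$, we can choose $b\in(1/2,q)$ with
\begin{equation}\label{b}
m(1+\alpha)<2b+1,\qquad2+1/b<1+1/\alpha .
\end{equation}
We need a homogeneous barrier, which will survive the perturbation. For $t\geq0$ and a small $\delta>0$, define
\begin{align*}
F(p,t)&=t^{2b+1}+\delta t|p|^2+\delta|p|^{2+1/b},\\
S(x',t)&=\max_{p\in\R^q}\big(p\cdot x'-t|p|^2/2-F(p,t)\big)\geq-t^{2b+1}.
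\end{align*}
Give $t,p,x',z$ the weights $1,b,b+1,2b+1$. Then $F$ and $S$ are homogeneous of weight $2b+1$, and $\nu=(|x'|^2+t^{2b+2})^{1/(2b+2)}$ has weight $1$.

Away from the origin, $0<tI+D_p^2F\leq\tau I$, where $\tau=(1+2\delta)t+C\delta|p|^{1/b}$. So the maximizer $p(x',t)$ is $C^1$ there, $S$ is $C^2$, and $D^2_{x'}S\geq\tau^{-1}I$. By Young's inequality, for small $\delta$,
\[
\tau F_{tt}\leq(2b+C\delta)(2b+1)t^{2b}+\delta|p|^2<2qF_t .
\]
Put $g_0=|dx'-p\,dt|^2+2F_t\,dt^2$. The function $S+t^{2b+1}$ is convex, being a maximum of linear functions. Hence, on the compact set $\{\nu=1,\ t\geq0\}$,
\begin{equation}\label{strict}
\mathrm{tr}(g_0^{-1}D^2S)\geq\frac q\tau-\frac{F_{tt}}{2F_t}\geq c>0 .
\end{equation}

Let $\Omega=\{|x-e_m|<1\}$, and take $\phi_0$ from the proof of Theorem \ref{light}, with $\omega=r^\alpha$ and any $L\in(0,1)$. Fix a smooth $\chi:[0,\infty)\to[0,1]$, equal to $1$ near $0$ and supported in $[0,1]$. For $n\geq2$ and $\epsilon,\lambda\in(0,1)$, consider the data
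\begin{equation}\label{data}
\phi=\big(\phi_0,\ \epsilon x^1\chi(|x|/\lambda),\ 0,\dots,0\big).
\end{equation}
They are $C^{1,\alpha}$, and $|||D\phi|||\leq L+C\epsilon$. All constants below are independent of $\lambda$.

Suppose that $u$ is a solution. Define $t,z$ using its first component, and call its second component $y$. By the maximum principle, the first component is nonnegative and those after the second vanish. The metric is thus $|dx'|^2-2\,dz\,dt-dy^2$, and $x^m\leq t\leq2|x|$. By uniqueness $y$ is odd in $x^1$. The maximum principle on $\Omega^+=\Omega\cap\{x^1>0\}$ then gives $|y|\leq\epsilon|x^1|$.

\begin{lemma}\label{persist}
If $\epsilon$ is small enough, independently of $\lambda$, then $z\geq-C|x|^{2b+1}$ on $\bar\Omega$.
\end{lemma}

\begin{proof}
By (\ref{b}) and Lemma \ref{barrier}(a), $f\leq F/2$ near $(0,0)$. So (\ref{theta}), with $p=p(x',t)$, shows that the scalar solution satisfies $z\geq S+F/2\geq S+c\nu^{2b+1}$ on $\bar U$. Here $U$ is the intersection of $\Omega$ with a small ball about $0$. For our solution put
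\[
W=\frac{y^2}{\sqrt\epsilon\,\nu}\leq\epsilon^{3/2}\nu^{2b+1},\qquad\Phi=S+W-z .
\]
For small $\epsilon$ we have $\Phi\leq0$ on $\partial U$. On $\partial\Omega$ this is because $t,z$ are unchanged, and on the rest it follows from Lemma \ref{unique}.

Suppose that $\Phi$ has a maximum in $U$. If $y$ is given weight $b+1$, the weighted dilations are homotheties of the ambient metric. So we may compute with $\nu=1$ and $|y|\leq\epsilon$. All first and second partial derivatives of $W(x',t,y)$ are then $O(\sqrt\epsilon)$, except for $W_{yy}=2/\sqrt\epsilon$. As in (\ref{metric}), we have $g=g_0-dy^2-2\,dt\,dW$ at the point. With $Y=|\nabla y|^2$ we have $0\leq dy^2\leq Yg$, and therefore
\[
(1-C\sqrt\epsilon)\,g\leq g_0\leq(1+C\sqrt\epsilon)(1+Y)\,g .
\]
So $(x',t)$ are local coordinates on $M$, in which $g^{-1}=g_0^{-1}+O(\sqrt\epsilon+Y)$. By (\ref{strict}),
\[
\Delta_M\Phi\geq c-C(\sqrt\epsilon+Y)+2Y/\sqrt\epsilon>0,
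\]
a contradiction. Thus $z\geq S\geq-t^{2b+1}$ in $U$. Outside $U$ the estimate holds because $z$ is bounded.
\end{proof}

\begin{theorem}\label{notC1}
Let $n\geq2$ and $0<\alpha<1-1/m$. On a ball $\Omega\subset\R^m$ there are spacelike data $\phi\in C^{1,\alpha}(\bar\Omega;\R^n)$, of arbitrarily small $C^1$ norm, for which the Dirichlet problem has no solution in $C^1(\bar\Omega;\R^n)$.
\end{theorem}

\begin{proof}
Take the data (\ref{data}), with $L$ small and $\epsilon$ as in Lemma \ref{persist}, and let $u$ be a solution. For small $h>0$ put $k=h^{b+1}$ and $x_h=ke_1+he_m$. If $u$ is $C^1$ on $\bar\Omega$, then $y(x_h)/k\to\partial_1y(0)=\epsilon$, because $y$ vanishes on $\{x^1=0\}$. We will show that $y(x_h)\leq\epsilon k/2$ for all small $h$, provided $\lambda$ is small.

Run Brownian motion on $M$ from $x_h$, and stop it when it leaves $\Omega^+$. Its coordinates are bounded martingales, and its lifetime is almost surely finite because $\Delta_M|x|^2\geq2m$. So it converges to a point $X\in\partial\Omega^+$, and optional stopping applies to superharmonic functions that are continuous on $\bar\Omega$. Let $\rho^*$ be the maximum of $|x|$ along the path. We first show that
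\begin{equation}\label{escape}
\mathbb P(\rho^*\geq\rho)\leq Ck\rho^{-m}\qquad\text{for all }\rho>0 .
\end{equation}
Let $Q=|x|^2-|u|^2=|x'|^2-2zt-y^2$. Then $\Delta_MQ=2m$. Lemma \ref{base} gives $Q\geq c^2|x|^{2m}$, and Lemma \ref{persist} gives $Q(x_h)\leq Ck^2$. Put $A=c\rho^m$; we may assume $k<A$. Since $|\nabla x^1|\geq1$, the function $Q+mx^1(2A-x^1)$ is superharmonic. On $\{0\leq x^1\leq A\}$ it is nonnegative, and it is at least $A^2$ where $x^1=A$ or $|x|\geq\rho$. Stopping at such points bounds the probability in (\ref{escape}) by $C(k^2+kA)/A^2\leq Ck/A$, as required.

Next, for $r>0$, let $\mathcal E_r$ be the event that $X\in\partial\Omega$ and $|X|\geq r$. Take $r$ small, and define $\rho$ by $\rho^{2b+1}=r^{1+\alpha}$. On $\partial\Omega\cap\{|x|\leq\rho\}$ we have $z=(\phi_0-|x|^2/2)/2\geq c|x|^{1+\alpha}$. Also $z(x_h)\leq h^{2b+1}$, since $Q\geq0$ and $t\geq h$ at $x_h$. If $\rho>|x_h|$, stop the martingale $z$ also on $\{|x|=\rho\}$. Using Lemma \ref{persist}, $h\leq\min\{\rho^*,\rho\}$, and then (\ref{escape}) with $2b+1>m$, we get
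\begin{align*}
c\,r^{1+\alpha}\,\mathbb P(\mathcal E_r,\ \rho^*<\rho)&\leq z(x_h)+C\,\mathbb E\big[\min\{\rho^*,\rho\}^{2b+1}\big]\\
&\leq C\,\mathbb E\big[\min\{\rho^*,\rho\}^{2b+1}\big]\leq Ck\rho^{2b+1-m}.
\end{align*}
If $\rho\leq|x_h|$, the event $\rho^*<\rho$ is empty. In both cases, adding (\ref{escape}) gives
\[
\mathbb P(\mathcal E_r)\leq Ck\rho^{-m}=Ckr^{-\gamma},\qquad\gamma=\frac{m(1+\alpha)}{2b+1},
\]
and $\gamma<1$ by (\ref{b}).

Finally, $y(X)$ vanishes unless $X\in\partial\Omega$ and $|X|\leq\lambda$, and then it is at most $\epsilon|X|$. Therefore
\[
y(x_h)=\mathbb E[y(X)]\leq\epsilon\int_0^\lambda\mathbb P(\mathcal E_r)\,dr\leq C\epsilon k\lambda^{1-\gamma}.
\]
This is at most $\epsilon k/2$ when $\lambda$ is small.
\end{proof}

Theorem \ref{notC1} concerns the H\"older scale only. We have not decided whether $C^1$ regularity fails, in codimension at least $2$, for every modulus that violates (\ref{osgood}).

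\end{document}
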